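\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Opt}{\mathtt{OPT}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\rk}{\operatorname{rank}}

\begin{document}
\title{Streaming Submodular Maximization under a Matroid\\ and Multiple Knapsack Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a constant number of knapsack constraints does not affect the approximation ratio of single-pass submodular maximization, provided that the elements are small or that the budgets may be exceeded by a factor of $1+\eps$. For a monotone objective and any fixed $d$, we obtain ratio $2+\eps$ under $d$ knapsack constraints, and ratio $3.146\ldots+\eps$ under a matroid together with $d$ knapsack constraints. The algorithms run in polynomial time and use space nearly linear in the size of a solution. Earlier single-pass ratios grow with $d$. Ours are optimal, as they match the known lower bounds for a lone cardinality constraint and a lone matroid constraint. With exhaustive post-processing, the same ratios hold for non-monotone objectives. The main tool is a framework that lets a streaming algorithm follow the rate at which an unknown optimal solution spends its budgets, using a guess of constant size.
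\end{abstract}

\section{Introduction}\label{sec:intro}

Summarizing a large data set usually means selecting items whose values overlap, and submodular functions are the standard model for such values. The selection is seldom limited by its size alone. A summary may have to respect a quota for each category, and also budgets on quantities such as length, age or distance. For example, in the movie, location and Twitter summarization tasks of Haba, Kazemi, Feldman and Karbasi~\cite{HKFK}, quotas are combined with one or two budgets.

Formally, a function $f\colon 2^\cN\to\mathbb{R}_{\ge0}$ is \textbf{submodular} if $f(A\cup\{u\})-f(A)\ge f(B\cup\{u\})-f(B)$ whenever $A\subseteq B$ and $u\notin B$. It is monotone if adding elements never lowers its value. Given a matroid $\cM=(\cN,\cI)$ and a cost vector $c(u)\in\mathbb{R}^d_{\ge0}$ for every element, we study the problem
\begin{equation}\label{eq:problem}
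\Opt=\max\Big\{f(S)\;:\;S\in\cI,\ \ c(S)\triangleq\sum_{u\in S}c(u)\le\one\Big\}\enspace.
\end{equation}
Each of the $d$ coordinates of the last inequality is a knapsack constraint.

In the offline setting, a constant number of knapsack constraints is known to be free. For monotone $f$, the optimal ratio $e/(e-1)$ can be approached under $d$ knapsack constraints~\cite{KST}, and even under a matroid and $d$ knapsack constraints~\cite{CVZ}.

In the streaming setting, the elements arrive once, in an adversarial order, and only a few of them can be stored. Here the two basic constraints are well understood. The optimal ratio for a cardinality constraint is $2$~\cite{BMKK,FNSZ}. For a matroid it is $\alpha+2\approx3.146$, where $\alpha\approx1.146$ is the positive solution of $e^\alpha=\alpha+2$~\cite{FLNSZ,HMM}. However, as far as we know, all single-pass guarantees deteriorate as knapsack constraints are added. Yu, Xu and Cui~\cite{YXC} obtain ratio $2d+1+\eps$ without a matroid, and the guarantee of Mirzasoleiman, Jegelka and Krause~\cite{MJK} for matroid-like constraints is also linear in $d$. Haba et al.~\cite{HKFK} treat the combined constraint as a $k$-extendible system and get ratio $O(k\log k)$, where $k$ grows both with $d$ and with the spread of the costs.

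In this paper, we remove the dependence on $d$ and obtain the optimal constants. Call a set \emph{$\eps$-feasible} if it belongs to $\cI$ and its cost is at most $(1+\eps)\one$. For all fixed $d$ and $\eps>0$, we give single-pass algorithms that output an $\eps$-feasible set with the following ratios relative to $\Opt$.
\begin{itemize}
\item For monotone $f$ and no matroid, the ratio is $2+\eps$ (Theorem~\ref{thm:knapsack}).
\item For monotone $f$ and an arbitrary matroid, the ratio is $\alpha+2+\eps$ (Theorem~\ref{thm:matroid}).
\item For general $f$, the two ratios are $\beta+1+\eps$ and $\beta+\alpha+1+\eps$, where $\beta$ is the ratio of any offline algorithm (Theorem~\ref{thm:nonmonotone}). Exhaustive search has $\beta=1$, and recovers the first two ratios.
\end{itemize}
The output can be made exactly feasible at no loss if every knapsack constraint either has small costs or is a quota of the form $|S\cap A|\le b$. Each remaining knapsack constraint adds $1$ to the ratio (Corollary~\ref{cor:exact}). The ratios $2$ and $\alpha+2$ cannot be improved. The lower bound for a matroid applies as it is, and the one for a cardinality constraint applies since an $\eps$-feasible set can be trimmed at a loss of a factor $1+O(\eps)$.

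Our technique is to charge a price for each resource. The difficulty is that no obvious price vector is right. The consumption of a streaming algorithm depends discontinuously on its prices, and the solutions produced by different prices cannot be averaged, since their values overlap. We therefore let the prices move. We cut the optimal solution, in the order of arrival, into a constant number of groups, and make the price of a resource proportional to the amount by which our spending is ahead of the optimum's. The costs of the groups can be guessed. The positions at which the groups end cannot, since the stream is too long. The key observation is that these positions are not needed. The algorithm measures time by its own progress, and leaves a group at the last tick of this clock before the group really ends. Had it stayed, it would have gained almost nothing, and this fact alone bounds the contribution of the optimal elements that it missed.

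Two limitations should be stated. First, some assumption on the budgets is unavoidable. With exact budgets and arbitrary costs, the ratio must be $\Omega(\sqrt d)$ even for linear functions (Appendix~\ref{app:exact}). Second, our algorithms store $2^{\tilde O(d^5/\eps^4)}\cdot\rho\log(2\rho)$ elements, where $\rho$ bounds the size of a feasible set. They are thus semi-streaming algorithms for fixed $d$ and $\eps$, but the leading constant is large. For unbounded $d$, Problem~\eqref{eq:problem} contains submodular matching, for which semi-streaming algorithms cannot beat $3.869$~\cite{HMMY}.

\paragraph{Paper Structure.} Section~\ref{sec:prelim} fixes the notation and recalls two known lemmas. Section~\ref{sec:framework} presents the pricing framework. Section~\ref{sec:algorithms} derives from it our algorithms for monotone functions, and Section~\ref{sec:extensions} treats non-monotone functions and exact budgets.

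\subsection{Related Work}

Streaming submodular maximization began with the threshold algorithm of Badanidiyuru et al.~\cite{BMKK} and the swapping algorithm of Chakrabarti and Kale~\cite{CK}. Feldman, Norouzi-Fard, Svensson and Zenklusen~\cite{FNSZ} proved that beating $2$ by a constant under a cardinality constraint requires $\Omega(n/\rho^3)$ memory on streams of length $n$. The ratio $\alpha+2$ is due to Chan et al.~\cite{CHJKT} for partition matroids and to Feldman, Liu, Norouzi-Fard, Svensson and Zenklusen~\cite{FLNSZ} for general ones. Hajiaghayi, Mittal and Monemizadeh~\cite{HMM} proved a lower bound of $3.139$ for algorithms using $\rho\operatorname{polylog}n$ bits. The revised version of their paper raises this bound to $\alpha+2$, and also has results for a knapsack constraint. An earlier ratio for one knapsack constraint is $2.5+\eps$~\cite{HK}.

Several of our ingredients have precedents. Prices that are gradients of a penalty function are standard in stochastic online optimization~\cite{AD}, where the random input supplies the target rate of spending. Guessing the marginal value of the next optimal element, and keeping an independent set of candidates for it, comes from Huang et al.~\cite{HKMY}. Our rule for matroids is a variant of the fractional algorithms of~\cite{CHJKT,FLNSZ}, with exponential thresholds in the spirit of~\cite{FKMMP,HJPSZ}. What we need from it in addition is a surplus that pays for the prices (Lemma~\ref{lem:surplus}). For non-monotone functions we run disjoint copies of the algorithm, as in~\cite{GRST,CGQ,HKFK}, and combine them with an offline algorithm in the manner of Alaluf et al.~\cite{AEFNS}.

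\section{Preliminaries and Notation}\label{sec:prelim}

We write $A+u$ and $A-u$ for $A\cup\{u\}$ and $A\setminus\{u\}$, and $f(u\mid A)=f(A+u)-f(A)$. For vectors, $x\vee y$ and $x^+=x\vee 0$ are taken coordinate-wise, and $\one_S$ is the indicator of $S$. The vector $x_{<u}$ agrees with $x$ on the elements arriving before $u$ and is zero elsewhere. The matroid polytope $P(\cM)$ is the convex hull of the indicators of independent sets. The case without a matroid is the case $\cI=2^\cN$.

The multilinear extension $F(x)$ is the expected value of $f$ on a random set containing each $u$ independently with probability $x_u$. It is affine in every coordinate, and by submodularity its slope $\partial_uF(x)$ is non-increasing in $x$.

We discard every element that is infeasible on its own. As in~\cite{HKFK}, the algorithm is given an upper bound $\rho$ on the size of a feasible set. We also assume that it is given a number $v\ge\Opt$, and prove guarantees with an additive error of $O(\eps)v$. Appendix~\ref{app:implementation} shows how to guess $v\le2\Opt$. Throughout, $d\ge1$, $\eps\le1/10$, and the constants in $O(\eps)$ are absolute.

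Fix an optimal solution $O$. For $o\in O$, let $\nu(o)$ be the marginal value of $o$ with respect to the elements of $O$ that arrive before it, and let $\nu(D)=\sum_{o\in D}\nu(o)$. Optimality gives $\nu(o)\ge f(o\mid O-o)\ge0$, and clearly $\nu(O)\le\Opt$.

\begin{observation}\label{obs:drop}
For all $D\subseteq O$ and $A\subseteq\cN$, we have $f(A\cup O)\le f(A\cup(O\setminus D))+\nu(D)$.
\end{observation}
\begin{proof}
Let $D'=D\setminus A$. By submodularity, the difference of the two values is at most $f(O)-f(O\setminus D')$, and also $f(O\setminus D')\ge f(\varnothing)+\nu(O\setminus D')=f(O)-\nu(D')$.
\end{proof}

We use two known results.

\begin{lemma}[Swap rounding~\cite{CVZ}; see also~\cite{Von}]\label{lem:swap}
Given $z\in P(\cM)$ as a convex combination of independent sets, one can sample in polynomial time a set $S\in\cI$ with $\Pr[u\in S]=z_u$ and $\Pr[u,u'\in S]\le z_uz_{u'}$ for all $u\ne u'$, such that $\bE[f(S)]\ge F(z)$.
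\end{lemma}

\begin{lemma}[Lemma 2.2 of~\cite{BFNS}]\label{lem:bfns}
If $g$ is non-negative and submodular, and a random set $A$ contains every element with probability at most $p$, then $\bE[g(A)]\ge(1-p)\,g(\varnothing)$.
\end{lemma}

\section{A Framework for Pricing Knapsack Constraints}\label{sec:framework}

Our framework takes care of the knapsack constraints, and leaves the matroid to a subroutine that we call a \emph{rule}. Its parameters are
\[
\eta=\frac1{\eps^2},\qquad \gamma=\frac{\eps^4}{d^3},\qquad q=\Big\lceil\frac{3d}{\gamma}\Big\rceil+1,\qquad \delta=\frac{\eps^3}{dq},\qquad m=\Big\lceil\frac q\eps\Big\rceil,\qquad \mu=\frac{\eps v}{\rho}\enspace.
\]
An element is \emph{light} if all its costs are at most $\gamma$, and \emph{big} otherwise. The \emph{weight} of $u$ with respect to a vector $x$ with $x_u=0$ is a fixed number $w(u\mid x)\in[0,v]$ obeying
\begin{equation}\label{eq:weight}
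\partial_uF(x)-\eps\mu\le w(u\mid x)\le(\partial_uF(x))^+\enspace.
\end{equation}
The slack in this definition allows us to compute weights by sampling (Appendix~\ref{app:implementation}).

A \emph{run} maintains a vector $x$, initially zero, and \emph{offers} some of the arriving elements to the rule, each at a price $\pi_u\ge0$. When $u$ is offered, it gets the weight $w_u=w(u\mid x)$. Define
\[
V=\sum_ux_uw_u,\qquad \Pi=\sum_ux_u\pi_u,\qquad s=\sum_{u\text{ light}}x_u\,c(u)\enspace.
\]
The offer is \emph{ignored} if $w_u<\mu$ or $V\ge v$. Otherwise the rule, which is deterministic and has an integer parameter $L$, sets $x_u\in\{0,1/L,\dots,1\}$ once and for all. We say that $u$ is \emph{accepted} if $x_u>0$. Our only requirement is that \emph{the rule accepts $u$ only if $w_u>\pi_u$}. Hence, $\Pi\le V\le2v$ at all times.

\begin{observation}\label{obs:telescope}
Let $x$ be the vector of a run, and let $0\le z\le x$. Then $F(z)\ge\sum_uz_uw_u$. Moreover, for every $y\in[0,1]^\cN$,
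\[
F(x\vee y)\le F(z\vee y)+(1+\eps)\sum_u(x_u-z_u)w_u\enspace.
\]
\end{observation}
\begin{proof}
An accepted element has $w_u\ge\mu$, so $w_u\le\partial_uF(x_{<u})\le(1+\eps)w_u$ by~\eqref{eq:weight}. Raise the coordinates one at a time, in the order of arrival. On the way from $0$ to $z$, the slope in coordinate $u$ is at least $\partial_uF(x_{<u})$. On the way from $z\vee y$ to $x\vee y$, it is at most $\partial_uF(x_{<u})$, and the coordinate rises by at most $x_u-z_u$.
\end{proof}

A run is controlled by a \emph{plan}, which is a sequence of at most $q$ instructions of the forms $\textsc{Light}(b,n)$ and $\textsc{Big}(b,\tau,j)$. Here $b\in[0,2]^d$ has coordinates that are multiples of $\delta$, the number $\tau\in[0,v]$ is a multiple of $\delta v$, and $0\le n\le(3+3d)/\delta$ and $1\le j\le m$ are integers. Algorithm~\ref{alg:plan} executes a plan. Intuitively, $B$ is the amount that the optimum has spent so far on light elements, and the \emph{clock}
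\[
K=V/v+\|s\|_1
\]
measures the progress of the run. A $\textsc{Big}$ instruction searches for a stand-in for one big element of the optimum. \emph{The framework executes all plans in parallel.}

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{Execution of a Plan (it halts when the stream or the plan ends)}\label{alg:plan}
Let $x\gets0$ and $B\gets0\in\mathbb{R}^d$.\;
\For{every instruction of the plan, in order}{
\eIf{the instruction is $\textsc{Light}(b,n)$}{
\While{$K<n\delta$}{
Read the next element $u$.\;
\lIf{$u$ is light}{offer $u$ at the price $\eta v\,\langle(s-B)^+,c(u)\rangle$.}
}
Update $B\gets B+b$.\;
}{
Let $\textsc{Big}(b,\tau,j)$ be the instruction, and let $C\gets\varnothing$.\;
\While{$|C|<j$}{
Read the next element $u$.\;
\lIf{$u$ is big, $c(u)\le b$, $w(u\mid x)\ge\tau$ and $C+u\in\cI$}{add $u$ to $C$.}
}
Offer the last element added to $C$ at the price $0$.\;
}}
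\end{algorithm}

We start the analysis with the space complexity.

\begin{lemma}\label{lem:space}
The framework stores $2^{\tilde O(d^5/\eps^4)}\cdot L\rho$ elements.
\end{lemma}
\begin{proof}
Every accepted element raises $V$ by at least $\mu/L$. So a run stores at most $2L\rho/\eps$ accepted elements, and at most $m$ elements in $C$. A plan has $q=O(d^4/\eps^4)$ instructions, and there are $(d/\eps)^{O(d)}$ choices for each.
\end{proof}

Our next goal is to construct one good plan. To prepare for non-monotone functions, we fix a set $T\subseteq O$ and assume only that the elements of $O\setminus T$ appear in the stream. For monotone functions, $T=\varnothing$.

\paragraph{Groups.} We split $O\setminus T$, in the order of arrival, into consecutive groups. Every big element is a group by itself. A group of light elements is closed as soon as the $\ell_1$ norm of its cost reaches $\gamma$, or the next element is big, or no element remains. Since $\|c(O)\|_1\le d$, there are at most $3d/\gamma+1\le q$ groups. Let $b_G$ be $c(G)$ with every coordinate rounded up to a multiple of $\delta$. Then
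\begin{equation}\label{eq:groups}
\sum_Gb_G\le c(O\setminus T)+\eps\one,\qquad\text{and}\qquad \|b_G\|_\infty\le3\gamma\ \text{ for every light group }G\enspace.
\end{equation}

The plan has at most one instruction per group, and we call its execution the \emph{main run}. We choose the instructions in order, so that \emph{the instruction of a group reads nothing beyond the last element of that group}. In particular, all the elements of a group are unread when its instruction starts. We also maintain a set $D\subseteq O$ of dropped elements, and an injective map $\varphi\colon O\setminus D\to\cN$ whose image is independent. Initially, $D=\varnothing$ and $\varphi$ is the identity.

\paragraph{A light group $G$.} Simulate the loop of a $\textsc{Light}$ instruction from the current state of the main run, disregarding its stopping condition, until the last element of $G$ has been offered. Let $K^+$ be the clock at that point. We use the instruction $\textsc{Light}(b_G,n)$ with $n=\lfloor K^+/\delta\rfloor$. The main run then executes a prefix of the simulation, after which its clock is at least $n\delta$. We call the rest of the simulation the \emph{side run} of $G$. By the choice of $n$,
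\begin{equation}\label{eq:side}
\text{a side run raises $V$ by less than $\delta v$, and raises $\|s\|_1$ by less than $\delta$.}
\end{equation}
Every element of $G$ is offered in the simulation. We call this its \emph{designated offer}.

\paragraph{A big group $\{o\}$.} If $o\in D$, there is no instruction. Otherwise, let $b=b_{\{o\}}$, and let $\tau$ be $w(o\mid x)$ rounded down to a multiple of $\delta v$, where $x$ is the current vector of the main run. Let $C$ be the set collected by the loop of $\textsc{Big}(b,\tau,m)$ by the time it stops or has processed $o$. The element $o$ passes the first three tests of the loop, so either $|C|=m$ or $o\in\spn(C)$. Let $Y=\varphi((O\setminus D)-o)$, and note that $o=\varphi(o)\notin\spn(Y)$. We choose an element $e\in C$ as follows.
\begin{itemize}
\item If $C\not\subseteq\spn(Y)$, let $e$ be an element of $C\setminus\spn(Y)$.
\item Otherwise $o\notin\spn(C)$, and thus $|C|=m$. Let $Z\subseteq Y$ consist of the images of elements $o'$ with $\nu(o')>v/m$. Since $|Z|<m$, there is an element $e\in C\setminus\spn(Z)$. Then $Y-\varphi(o')+e$ is an independent set of size $|Y|$ for some $\varphi(o')\in Y\setminus Z$ (if $e\in Y$, take $\varphi(o')=e$). We add $o'$ to $D$.
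\end{itemize}
In both cases we set $\varphi(o)=e$, which keeps $\varphi$ injective with an independent image. We use the instruction $\textsc{Big}(b,\tau,j)$, where $j$ is the position of $e$ in $C$. It ends by offering $e$, which is the \emph{designated offer} of $e$.

\medskip
When all groups have been handled, let $T'=T\setminus D$ and $J=\varphi(O\setminus(T\cup D))$. The sets $J$ and $T'$ are disjoint, their union is independent, $|J|\le\rho$, and $\nu(D)\le qv/m\le\eps v$. From now on, $x,V,\Pi,s,B$ denote the final values in the main run. For an element $u$ with a designated offer, $\hat x_u$, $\hat w_u$ and $\hat\pi_u$ denote the fraction, weight and price in that offer.

The next lemma is the heart of the framework. It shows that the main run respects the budgets, and that the optimum is quoted a total price not much larger than what the main run pays.

\begin{lemma}\label{lem:prices}
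Let $E$ be the set of big elements offered in the main run. Then
\[
s+c(E)+c(T)\le(1+4\eps)\one\qquad\text{and}\qquad\sum_{o\in O\setminus T\text{ light}}\hat\pi_o\le\Pi+2\eps v\enspace.
\]
Moreover, the constructed sequence is a plan, and every side run is a part of the execution of some plan.
\end{lemma}
\begin{proof}
Let $\Phi(p)=\frac{\eta v}2\|p^+\|_2^2$. Its gradient is $\eta v\,p^+$, and
\[
\Phi(p+h)\le\Phi(p)+\langle\nabla\Phi(p),h\rangle+\tfrac{\eta v}2\|h\|_2^2\enspace.
\]
We follow $p=s-B$ along the main run. Accepting a light element $u$ adds $h=x_uc(u)$, for which the linear term is $x_u\pi_u$ and $\|h\|_2^2\le\gamma\|h\|_1$. The end of the instruction of a light group $G$ adds $h=-b_G$, for which $\|h\|_2^2\le3\gamma\|b_G\|_1$. Let $\lambda_G\ge0$ be the gradient just before the latter step. Summing over all steps gives
\begin{equation}\label{eq:potential}
\Phi(s-B)+\sum_{G\text{ light}}\langle\lambda_G,b_G\rangle\le\Pi+\frac{\eta\gamma v}2\big(\|s\|_1+3\|B\|_1\big)\le\Pi+\frac{\eps^2v}2(8+\sigma)\enspace,
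\end{equation}
where $\sigma=\|(s-B)^+\|_\infty$ and we used $B\le2\cdot\one$. The left side is at least $v\sigma^2/(2\eps^2)$, and $\Pi\le2v$. Hence $\sigma^2\le4\eps^2+\eps^4(8+\sigma)$, which implies $\sigma\le3\eps$. Thus $s\le B+3\eps\one$. Also, $B+c(E)\le\sum_Gb_G$, so the first claim follows from~\eqref{eq:groups}.

During the simulation for a light group $G$, the vector $B$ is fixed. By~\eqref{eq:side}, no coordinate of $s$ exceeds its value at the end of the instruction by more than $\delta$. Therefore, $\hat\pi_o\le\langle\lambda_G,c(o)\rangle+\eta v\delta\|c(o)\|_1$ for $o\in G$. We sum this over all light groups, and use $c(G)\le b_G$ and $\eta\delta d\le\eps$. The second claim then follows from~\eqref{eq:potential}, whose last term is at most $\eps v$.

Finally, the clock of the main run never exceeds $2+3d$. So for every $\textsc{Light}(b_G,n)$ that we use, both $n$ and $n+1$ are in the allowed range. Replacing $n$ by $n+1$ yields a plan that executes the whole side run of $G$.
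\end{proof}

We now bound the value of the optimum. Let $y$ be the coordinate-wise maximum of $x$ and the final vectors of the side runs. Define the \emph{excess} of $u\in J$ by
\[
\operatorname{ex}(u)=\begin{cases}(1-\hat x_u)\hat w_u-\hat\pi_u&\text{if $u$ is light}\enspace,\\ \hat w_u&\text{if $u$ is big}\enspace.\end{cases}
\]

\begin{lemma}\label{lem:value}
$F(y\vee\one_O)\le F(x\vee\one_{T'})+\Pi+\sum_{u\in J}\operatorname{ex}(u)+7\eps v$.
\end{lemma}
\begin{proof}
By Observation~\ref{obs:drop} and submodularity,
\[
F(y\vee\one_O)\le F(y\vee\one_{O\setminus D})+\eps v\le F(y\vee\one_{T'})+\sum_{o\in O\setminus(T\cup D)}(1-y_o)\,(\partial_oF(y))^++\eps v\enspace.
\]
Each side run starts from a vector $z\le x$. We apply Observation~\ref{obs:telescope} to the side runs one after the other, each with its starting vector $z$. Together with~\eqref{eq:side}, this gives
\[
F(y\vee\one_{T'})\le F(x\vee\one_{T'})+(1+\eps)q\delta v\le F(x\vee\one_{T'})+2\eps v\enspace.
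\]
The vector $y$ dominates every vector held by the main run or a side run. So by~\eqref{eq:weight}, the term of a light element $o$ in the sum is at most $(1-\hat x_o)\hat w_o+\eps\mu=\operatorname{ex}(o)+\hat\pi_o+\eps\mu$. If $o$ is big and $\tau$ is the threshold of its instruction, then its term is at most $\tau+\delta v+\eps\mu\le\operatorname{ex}(\varphi(o))+\delta v+\eps\mu$. It remains to apply Lemma~\ref{lem:prices} and the bounds $q\delta v\le\eps v$ and $\rho\eps\mu\le\eps v$.
\end{proof}

We call the main run \emph{saturated} if $V\ge(1-\eps)v$. If it is not saturated, then by~\eqref{eq:side} the value $v$ is never reached in the main run or a side run. In that case, an offer is ignored only when its weight is less than $\mu$.

\section{Streaming Algorithms for Monotone Functions}\label{sec:algorithms}

In this section we plug two rules into the framework. The lemmas hold for every non-negative submodular function, and monotonicity is used only in the two theorems.

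\subsection{Knapsack Constraints}

Suppose that $\cI=2^\cN$. We use $L=1$ and the rule that accepts $u$ exactly when $w_u>\pi_u$. Every run outputs its set $S$ of accepted elements, and the algorithm returns the best $4\eps$-feasible output. In the main run, $f(S)\ge V$ by Observation~\ref{obs:telescope}, and $S\cup T$ is $4\eps$-feasible by Lemma~\ref{lem:prices}.

\begin{lemma}\label{lem:free}
If the main run is not saturated, then $F(y\vee\one_O)\le f(S\cup T')+V+8\eps v$.
\end{lemma}
\begin{proof}
A light element of $J$ has excess at most $\mu$, because its designated offer is ignored, or has $\hat x_u=1$, or has $\hat w_u\le\hat\pi_u$. A big element of $J$ is offered in the main run at price $0$, so it has excess at most $\mu$ or is accepted. Thus, the total excess is at most $\rho\mu=\eps v$ plus the contribution of the big elements to $V$. The sum $\Pi$ is at most the contribution of the light elements to $V$. The lemma now follows from Lemma~\ref{lem:value}.
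\end{proof}

\begin{theorem}\label{thm:knapsack}
For all fixed $d$ and $\eps>0$, there is a deterministic polynomial time single-pass algorithm for maximizing a non-negative monotone submodular function subject to $d$ knapsack constraints that stores $2^{\tilde O(d^5/\eps^4)}\cdot\rho\log(2\rho)$ elements, and returns an $\eps$-feasible set of value at least $\Opt/(2+\eps)$.
\end{theorem}
\begin{proof}
Take $T=\varnothing$. If the main run is saturated, then $f(S)\ge\Opt-\eps v$. Otherwise, monotonicity and Lemma~\ref{lem:free} give $\Opt\le F(y\vee\one_O)\le2f(S)+8\eps v$. The vectors are integral, so the weights can be computed exactly. The theorem follows from Lemma~\ref{lem:space} and Appendix~\ref{app:implementation}, after dividing $\eps$ by a constant.
\end{proof}

\subsection{A Matroid and Knapsack Constraints}

Let $L=\lceil1/\eps\rceil$, and define
\[
\kappa=\frac{1+1/\alpha}{(1+\alpha/L)^L-1},\qquad\psi(j)=\kappa\big((1+\alpha/L)^j-1\big),\qquad R=1+\alpha+\alpha\kappa\enspace.
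\]
Since $e^\alpha-1=\alpha+1$, we have $1\le\alpha\kappa\le1+O(\eps)$, and so $R=\alpha+2+O(\eps)$. Furthermore, $\psi(0)=0$, $\psi(L)=1+1/\alpha$, and
\begin{equation}\label{eq:psi}
\Delta_j\triangleq\psi(j)-\psi(j-1)=\frac\alpha L\big(\psi(j-1)+\kappa\big)\ge\frac1L\qquad\text{for }1\le j\le L\enspace.
\end{equation}

For every real $t>0$, the rule keeps independent sets $A_{t,1},\dots,A_{t,L}$ of accepted elements of weight at least $t$. These sets are initially empty. Let $\ell_t(u)$ be the number of them that span $u$, and define the \emph{threshold} of $u$ by
\[
\theta(u)=\int_0^\infty\psi(\ell_t(u))\,dt\enspace.
\]
Intuitively, $\ell_t(u)/L$ is the fraction of the room for $u$ that is taken by elements of weight at least $t$. The rule, given as Algorithm~\ref{alg:rule}, takes more of $u$ as long as its weight exceeds its threshold plus its price. The sets need not be stored. They change only at values of $t$ that are weights of accepted elements, and can be recomputed from the list of these elements.

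\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{Rule for a Matroid (applied to an offer of $u$ that is not ignored)}\label{alg:rule}
\While{$w_u>\theta(u)+\pi_u$}{
Update $x_u\gets x_u+1/L$.\;
\lFor{every $t\in(0,w_u]$ with $\ell_t(u)<L$}{add $u$ to the first set $A_{t,j}$ that does not span it.}
}
\end{algorithm}

After $L$ iterations, $\ell_t(u)=L$ for all $t\le w_u$, and so $\theta(u)>w_u$. Hence the loop ends with $x_u\le1$, and Algorithm~\ref{alg:rule} is a valid rule. An element enters $A_{t,j}$ only when $A_{t,j-1}$ spans it, so the spans decrease with $j$. Thus $u$ is added to the set of index $\ell_t(u)+1$, and
\begin{equation}\label{eq:theta}
\theta(u)=\int_0^\infty\sum_{j:\,u\in\spn(A_{t,j})}\Delta_j\,dt\enspace.
\end{equation}

The analysis uses the quantities
\[
W=\frac1L\int_0^\infty\sum_{j=1}^L|A_{t,j}|\,dt\qquad\text{and}\qquad\Theta=\int_0^\infty\sum_{j=1}^L\Delta_j|A_{t,j}|\,dt\enspace.
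\]
We will see that $W$ bounds the value of the output from below, and that $\Theta$ bounds the total threshold of the optimum from above. The next lemma shows that the prices fit into the same budget as $V$ and $\Theta$.

\begin{lemma}\label{lem:surplus}
At all times, $V+\Theta+\Pi\le R\cdot W$. Moreover, $\Theta$ grows by at most $R$ times the growth of $V$.
\end{lemma}
\begin{proof}
Consider one iteration of Algorithm~\ref{alg:rule}, and let $\ell_t=\ell_t(u)$ at its start. The quantities $V$ and $\Pi$ grow by $w_u/L$ and $\pi_u/L$. By~\eqref{eq:psi}, the quantities $W$ and $\Theta$ grow by
\[
\frac1L\int_0^{w_u}\one[\ell_t<L]\,dt\qquad\text{and}\qquad\frac1L\int_0^{w_u}\one[\ell_t<L]\cdot\alpha(\psi(\ell_t)+\kappa)\,dt\enspace.
\]
Therefore, $L$ times the growth of $RW-\Theta-V$ is the integral over $(0,w_u]$ of
\[
\one[\ell_t<L]\cdot\big(R-\alpha\kappa-\alpha\psi(\ell_t)\big)-1=\alpha\big(1-\psi(\ell_t)\big)\enspace.
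\]
This equality holds for $\ell_t<L$ by the definition of $R$, and for $\ell_t=L$ because $\psi(L)=1+1/\alpha$. The integral is at least $\alpha(w_u-\theta(u))\ge\alpha\pi_u\ge\pi_u$, which proves the first claim. It also shows that $\Theta$ grows by at most $R$ times the growth of $W$, and $W$ grows by at most $w_u/L$.
\end{proof}

We next extract a fractional solution. For an independent set $Q$, let $r^Q_{t,j}=\rk(A_{t,j}\cup Q)-|Q|$, and let $W^Q$ and $\Theta^Q$ be defined like $W$ and $\Theta$ with $r^Q_{t,j}$ in place of $|A_{t,j}|$. Take $Lx_u$ parallel copies of every accepted element $u\notin Q$, each of weight $w_u$. Find greedily a maximum weight set of copies that is a union of $L$ independent sets of the contracted matroid $\cM/Q$. This takes polynomial time by matroid union. Let $z^Q$ be the average of the indicators of these $L$ sets, and write $z=z^\varnothing$.

\begin{lemma}\label{lem:fractional}
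We have $z^Q\le x$, $\;z^Q\vee\one_Q\in P(\cM)$ and $\sum_uz^Q_uw_u\ge W^Q$. In particular, $F(z)\ge W$.
\end{lemma}
\begin{proof}
The first two claims are immediate. Fix $t$, and choose a base of $A_{t,j}\setminus Q$ in $\cM/Q$ for every $j$. An element $u$ lies in at most $Lx_u$ of these bases. So they form an independent set of the union matroid, which consists of $\sum_jr^Q_{t,j}$ copies of weight at least $t$. The greedy solution has at least as many copies of weight at least $t$. Integrating over $t$ gives the third claim, and Observation~\ref{obs:telescope} gives the last one.
\end{proof}

\begin{lemma}\label{lem:matroid}
If the main run is not saturated, then $F(y\vee\one_O)\le F(z^{T'}\vee\one_{T'})+(R-1)W+O(\eps)v$.
\end{lemma}
\begin{proof}
For $u\in J$, let $\hat\theta_u$ be its threshold right after its designated offer. Either this offer is ignored and $\hat w_u<\mu$, or the loop ends with $\hat w_u\le\hat\theta_u+\hat\pi_u$. Since $\hat\pi_u=0$ for big elements, $\operatorname{ex}(u)\le\hat\theta_u+\mu$ in all cases.

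Fix $t$ and $j$, and let $\hat A$ be the union of the final sets $A_{t,j}$ of the main run and of all side runs. If the pair $(t,j)$ contributes to $\hat\theta_u$ in~\eqref{eq:theta}, then $u\in\spn(\hat A)$. The set $J\cup T'$ is independent and $J\cap T'=\varnothing$, so the number of such $u\in J$ is at most $\rk(\hat A\cup T')-|T'|$. This is at most $r^{T'}_{t,j}$ plus the number of insertions into $A_{t,j}$ made by side runs. We multiply by $\Delta_j$, sum over $j$ and integrate over $t$. By Lemma~\ref{lem:surplus} and~\eqref{eq:side}, the side runs contribute at most $Rq\delta v$. Hence,
\[
\sum_{u\in J}\operatorname{ex}(u)\le\Theta^{T'}+O(\eps)v\enspace.
\]
By Observation~\ref{obs:telescope} and Lemma~\ref{lem:fractional},
\[
F(x\vee\one_{T'})\le F(z^{T'}\vee\one_{T'})+V-W^{T'}+2\eps v\enspace.
\]
Since $\Delta_j\ge1/L$ and $r^{T'}_{t,j}\le|A_{t,j}|$, we also have $\Theta^{T'}-W^{T'}\le\Theta-W$. Plugging these three bounds into Lemma~\ref{lem:value} yields
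\[
F(y\vee\one_O)\le F(z^{T'}\vee\one_{T'})+(V+\Pi+\Theta-W)+O(\eps)v\enspace,
\]
and Lemma~\ref{lem:surplus} completes the proof.
\end{proof}

At the end of the stream, every run applies swap rounding to its vector $z$. The algorithm returns the best $5\eps$-feasible set obtained, or $\varnothing$ if there is none.

\begin{lemma}\label{lem:rounding}
Let $Q\subseteq T$, and let $S$ be obtained by swap rounding from the vector $z^Q\vee\one_Q$ of the main run. Then $\bE\big[f(S)\cdot\one[S\text{ is $5\eps$-feasible}]\big]\ge F(z^Q\vee\one_Q)-8\eps v$.
\end{lemma}
\begin{proof}
Let $X_i$ be the $i$-th cost of the light elements of $S\setminus Q$. By Lemma~\ref{lem:swap}, its mean is at most $s_i$ and its variance is at most $\gamma s_i\le2\gamma$. By Lemma~\ref{lem:prices}, $c_i(S)\le1+4\eps+X_i-s_i$. Chebyshev's inequality shows that $S$ fails to be $5\eps$-feasible with probability at most $2d\gamma/\eps^2=2\eps^2/d^2$. We also get $\bE[c_i(S)^2]\le3$.

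Split $S$ into feasible sets by scanning it and opening a new part whenever a budget would be exceeded. Any two consecutive parts have a total cost of $\ell_1$ norm more than $1$, so there are at most $1+2\|c(S)\|_1$ parts. By subadditivity, $f(S)\le(1+2\|c(S)\|_1)v$, and thus $\bE[f(S)^2]\le(5dv)^2$. By the Cauchy--Schwarz inequality, the failure event contributes at most $5\sqrt2\,\eps v\le8\eps v$ to $\bE[f(S)]$. The lemma follows since $\bE[f(S)]\ge F(z^Q\vee\one_Q)$.
\end{proof}

\begin{theorem}\label{thm:matroid}
For all fixed $d$ and $\eps>0$, there is a randomized polynomial time single-pass algorithm for maximizing a non-negative monotone submodular function subject to a matroid and $d$ knapsack constraints that stores $2^{\tilde O(d^5/\eps^4)}\cdot\rho\log(2\rho)$ elements, and returns an $\eps$-feasible set of expected value at least $\Opt/(\alpha+2+\eps)$.
\end{theorem}
\begin{proof}
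Take $T=\varnothing$. If the main run is saturated, then $\Opt\le V+\eps v\le RW+\eps v$ by Lemma~\ref{lem:surplus}. Otherwise, monotonicity and Lemma~\ref{lem:matroid} give $\Opt\le F(z)+(R-1)W+O(\eps)v$. Since $W\le F(z)$, in both cases $\Opt\le R\cdot F(z)+O(\eps)v$. The theorem follows from Lemmas~\ref{lem:space} and~\ref{lem:rounding} and Appendix~\ref{app:implementation}, after dividing $\eps$ by a constant.
\end{proof}

\section{Non-monotone Functions and Exact Budgets}\label{sec:extensions}

For a non-monotone function, we chain $r=\lceil1/\eps\rceil$ copies of the framework. The first copy reads the stream, and an element is forwarded to the next copy if no plan of the current copy accepts it. Let $U_i$ be the set of elements accepted by some plan of copy $i$, and let $U=U_1\cup\dots\cup U_r$. At the end of the stream, we run an offline $\beta$-approximation algorithm on $U$ with all budgets raised to $1+5\eps$. We return the best among its output and the outputs of the copies.

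\begin{theorem}\label{thm:nonmonotone}
Suppose that Problem~\eqref{eq:problem} has an offline $\beta$-approximation algorithm for non-negative submodular functions. For all fixed $d$ and $\eps>0$, there is a single-pass algorithm for such functions that returns an $\eps$-feasible set with expected approximation ratio $\beta+\alpha+1+\eps$. Without a matroid, the ratio is $\beta+1+\eps$. Apart from the offline algorithm, it runs in polynomial time and obeys the space bound of Theorem~\ref{thm:matroid}.
\end{theorem}
\begin{proof}
Let $T=O\cap U$. Every copy receives all the elements of $O\setminus T$, so the construction of Section~\ref{sec:framework} applies to each copy. Let $y^i$ be the vector $y$ of copy $i$. By the last claim of Lemma~\ref{lem:prices}, $y^i$ is supported on $U_i$, and these sets are disjoint. Choose $i$ uniformly at random and sample a set from $y^i$. This set contains each element with probability at most $1/r$. Lemma~\ref{lem:bfns}, applied to $g(A)=f(A\cup O)$, shows that some copy has
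\[
F(y\vee\one_O)\ge(1-\eps)\Opt\enspace.
\]
Consider this copy, and let $\mathrm{ALG}$ be the expected value of our output.

Suppose first that there is a matroid. Lemmas~\ref{lem:fractional} and~\ref{lem:rounding} with $Q=\varnothing$ give $W\le\mathrm{ALG}+8\eps v$. If the main run is saturated, then $\Opt\le RW+\eps v$ and we are done, since $\beta\ge1$. Otherwise, Lemma~\ref{lem:rounding} with $Q=T'$ shows that $U$ has a $5\eps$-feasible subset of value at least $F(z^{T'}\vee\one_{T'})-8\eps v$. So $F(z^{T'}\vee\one_{T'})\le\beta\cdot\mathrm{ALG}+8\eps v$, and Lemma~\ref{lem:matroid} yields $\Opt\le(\beta+R-1)\mathrm{ALG}+O(\eps)v$.

Without a matroid, $V\le f(S)\le\mathrm{ALG}$, which settles the saturated case. The set $S\cup T'$ is a $4\eps$-feasible subset of $U$, so in the other case Lemma~\ref{lem:free} yields $\Opt\le(\beta+1)\mathrm{ALG}+O(\eps)v$. It remains to rescale $\eps$, treating $\beta$ as a constant.
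\end{proof}

We now turn to exact feasibility. Call a knapsack constraint \emph{mild} if all its costs are at most $\xi=\eps/d$, or if it is a quota $|S\cap A|\le b$ for some set $A$ and integer $b$.

\begin{corollary}\label{cor:exact}
If all but $d'$ of the knapsack constraints are mild, then the algorithms of Theorems~\ref{thm:knapsack}, \ref{thm:matroid} and~\ref{thm:nonmonotone} can be made to return an exactly feasible set. The ratio increases by $d'$ and is then multiplied by $1+O(\eps)$. The space remains $O(\rho\log(2\rho))$ for fixed $d$ and $\eps$.
\end{corollary}
\begin{proof}
Keep the quotas with $b<1/\xi$ as they are, and lower all other budgets to $1-\xi$. Run the algorithm on this instance with accuracy $\xi/2$. Its output is feasible in the original instance, since a small quota is exceeded by less than one element. We return the better of this output and the best feasible singleton, whose value we denote by $M$.

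Consider a lowered constraint $i$ with $c_i(O)>1-\xi$. If some $o\in O$ has $c_i(o)>\xi$, then the constraint is not mild, and we mark $o$. Note that $\nu(o)\le M$. Otherwise, $O$ contains at least $1/(4\xi)$ disjoint subsets whose $i$-th costs lie in $[\xi,2\xi)$. We mark the one of least $\nu$-value, which is at most $4\xi\cdot\Opt$. The unmarked elements of $O$ obey the lowered budgets. By Observation~\ref{obs:drop}, their value is at least $(1-4\eps)\Opt-d'M$, which implies the corollary.
\end{proof}

For example, with arbitrary costs and exact budgets, we get ratio $d+2+\eps$ for a monotone function under $d$ knapsack constraints, and ratio $4.147$ under a matroid and one knapsack constraint.

\section{Conclusion}

We have shown that the optimal single-pass ratios for a cardinality constraint and for a matroid constraint, $2$ and $3.146\ldots$, survive the addition of any constant number of knapsack constraints, as long as the costs are small or the budgets are slightly flexible. This gives a streaming counterpart to the offline results of~\cite{KST,CVZ}. We leave open whether $\alpha+2$ is achievable for a matroid and one knapsack constraint with arbitrary costs and an exact budget. It would also be interesting to reduce the dependence of the space on $d$ and $\eps$, and to extend the framework to general $k$-set systems, about which our results say nothing.

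\appendix

\section{Guessing the Optimal Value and Computing the Weights}\label{app:implementation}

\paragraph{Guessing $v$.} We use the technique of~\cite{BMKK}. Let $M$ be the largest value of a feasible singleton seen so far, including the current element. While $M>0$, we keep one instance of the entire algorithm for every power of two $v\in[M,2\rho M/\eps]$. An instance is created when its value enters this range, and is deleted when its value leaves the range. We return the best among $\varnothing$ and the outputs of the surviving instances. There are $O(\log(\rho/\eps))$ instances at any time, and Lemma~\ref{lem:space} holds for each of them, whether or not its guess is correct.

If $\varnothing$ is optimal, we are done. Otherwise $M\le\Opt\le\rho M$ at the end of the stream, so the instance with $\Opt\le v<2\Opt$ survives. Every element that arrived before its creation has $f(\{u\})<\eps v/\rho$. By subadditivity, the suffix of the stream that this instance reads contains a feasible set of value at least $\Opt-\eps v$. Our analysis applies to this suffix, and the total additive error is $O(\eps)v=O(\eps)\Opt$.

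\paragraph{Computing $w(u\mid x)$.} When the $i$-th element $u$ arrives, we estimate $\partial_uF(x)$ once for every distinct vector $x$ held by some plan. All plans holding $x$ share this estimate. The support of $x$ has at most $2L\rho/\eps$ elements. So for the correct guess of $v$, the marginal values being averaged lie in $[-(2L\rho/\eps)v,\,v]$. By Hoeffding's inequality, $\operatorname{poly}(\rho/\eps)\cdot\log(Hi/\eps)$ samples give an error of at most $\eps\mu/2$, except with probability $\eps/(2Hi^2)$. Here $H$ is the number of plans over all copies of the framework in this instance.

We let $w(u\mid x)$ be the estimate minus $\eps\mu/2$, clipped to $[0,v]$. For pairs that are never evaluated, the analysis uses $w(u\mid x)=(\partial_uF(x))^+$. By a union bound, \eqref{eq:weight} holds for all pairs with probability at least $1-\eps$. Our analysis is valid for every table of weights obeying~\eqref{eq:weight}, so sampling loses only a factor of $1-\eps$ in expectation.

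\section{Exact Budgets with Arbitrary Costs}\label{app:exact}

The following routine reduction explains why our main results need small costs or flexible budgets.

\begin{lemma}
Fix $k\ge2$ and let $d=k(k-1)$. Every single-pass algorithm that returns an exactly feasible set under $d$ knapsack constraints, with a constant expected ratio smaller than $k$, needs $\Omega(n)$ bits on streams of length $n$. This holds even for $f(S)=|S|$ and $\rho=k$.
\end{lemma}
\begin{proof}
In $k$-party set disjointness, player $i$ holds a set $X_i\subseteq\{1,\dots,h\}$. The sets are promised either to be pairwise disjoint, or to be disjoint except for one item common to all of them. For fixed $k$, distinguishing the two cases requires $\Omega(h)$ bits of randomized communication~\cite{CKS}.

Player $i$ streams an element $(i,a)$ for every $a\in X_i$, and passes the memory of the algorithm to the next player. There is a knapsack constraint for every ordered pair $(i,j)$ of distinct players. In this constraint, $(i,a)$ costs $\frac12+\frac a{3h}$, $(j,a)$ costs $\frac12-\frac a{3h}$, and the elements of the other players cost nothing. Two elements of the same player are never feasible together, and $(i,a)$ and $(j,a')$ are feasible together only if $a=a'$. So the optimum is at most $1$ in the disjoint case, and is $k$ in the other case. In the latter case, the algorithm returns at least two elements with constant probability. A constant number of independent executions therefore solves the problem, and $n\le kh$.
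\end{proof}

\end{document}
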